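\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Faber--Krahn inequality for the STFT]{A short proof of the Faber--Krahn inequality for the short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of the theorem of Nicola and Tilli stating that, among the subsets of $\bR^{2d}$ of given measure, balls and only balls allow the largest energy concentration of a short-time Fourier transform with Gaussian window. The proof covers every dimension and all the cases of equality.

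Working in the Fock space, we maximize a simple functional over polynomials of bounded degree. An integration by parts and the Cauchy--Schwarz inequality show that a maximizer satisfies $F'=cF$, an equation which also concludes a recent proof by Ramos. A polynomial solution is constant, and this gives the inequality; the same argument in the whole space gives the extremals. We need no isoperimetric inequality, rearrangement, regularity of level sets or concentration--compactness.
\end{abstract}
\maketitle

\section{Introduction}
How the energy of a signal $f\in L^2(\bR)$ is distributed in time and frequency is commonly described by its short-time Fourier transform (STFT)
\[
\cV f(x,\omega)=\int_\bR e^{-2\pi i y\omega}f(y)\varphi(x-y)\,dy,
\qquad \varphi(x)=2^{1/4}e^{-\pi x^2}.
\]
Since $\|\cV f\|_{L^2(\bR^2)}=\|f\|_{L^2}$, the largest share of its energy that a signal can place in a set $\Omega\subset\bR^2$ of finite measure $|\Omega|$ is
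\begin{equation}\label{defPhi}
\Phi_\Omega:=\max_{\|f\|_{L^2}=1}\int_\Omega|\cV f(x,\omega)|^2\,dxd\omega,
\end{equation}
the first eigenvalue of the localization operator of Daubechies \cite{daubechies}. Abreu and Speckbacher \cite{AS} conjectured that balls maximize $\Phi_\Omega$ for given $|\Omega|$, and Nicola and Tilli proved this in the following form \cite[Theorems 1.1 and 1.2]{NT}.

\begin{theorem}[Faber--Krahn inequality for the STFT]\label{thm main}
If $\Omega\subset\bR^2$ is measurable and $0<|\Omega|<\infty$, then
\begin{equation}\label{FK}
\Phi_\Omega\leq 1-e^{-|\Omega|},
\end{equation}
with equality if and only if $\Omega$ differs from a ball by a null set. For a ball centered at $(x_0,\omega_0)$, the maximizers in \eqref{defPhi} are exactly the functions
\begin{equation}\label{optf}
f(x)=c\,e^{2\pi i\omega_0x}\varphi(x-x_0),\qquad |c|=1.
\end{equation}
\end{theorem}

We know of three approaches to this result. The original one \cite{NT} rests on a differential inequality for the decreasing rearrangement of $|\cV f|^2$, obtained from the coarea formula and the isoperimetric inequality; see \cite{frank,KNOT} for further developments. Secondly, the bound \eqref{FK}, without the cases of equality, follows from the majorization theorems of Lieb and Solovej \cite{LS} and De Palma \cite{depalma}, whose proofs go through quantum channels. Abreu \cite{abreu} has recently used \cite{depalma} in this way to bound all the partial sums of eigenvalues.

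The third approach, due to Ramos \cite{ramos}, is the closest to ours. He proves that an optimal planar set exists, by a concentration--compactness profile decomposition in the Fock space. He then identifies it with a super-level set associated with its first eigenfunction $F$, shows that it has analytic boundary, and uses the Gauss--Green formula to find that $F'$ is again a first eigenfunction. The first eigenvalue is simple, by an argument based on the maximum principle, and therefore $F'=cF$. The idea of reaching this equation by showing that $F'$ is as concentrated as $F$ belongs to \cite{ramos}, and it is also at the center of our proof. Our contribution is to dispense with the machinery around it, by means of two observations.

\begin{itemize}
\item[(i)] \emph{No existence theorem for optimal sets is needed.} To treat $F'$, it suffices to test the Euler--Lagrange equation with $zF'$, and the map $F\mapsto zF'$ does not raise the degree of a polynomial. Hence one can maximize over polynomials of degree at most $N$, where existence is trivial and $F'=cF$ forces $F$ to be constant.
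\item[(ii)] \emph{No analysis of level sets is needed.} We fix the height of the super-level set, rather than its measure. Then the single inequality \eqref{key} below yields both the Euler--Lagrange equation and the simplicity of the eigenvalue. The integration by parts involves only compactly supported $C^1$ functions, so the boundary of the set plays no role.
\end{itemize}

After recalling some textbook facts in Section \ref{sec fock}, we give the whole proof in Section \ref{sec proof}. It applies in every dimension once derivatives are replaced by partial derivatives, as we check in Section \ref{sec mult}. Section \ref{sec cons} records a consequence for $L^p$ norms.

\begin{remark}
Passing from integrals of $(u-t)_+$ to integrals of $u$ over sets of given measure, as we do in \eqref{chain}, is a classical device of majorization theory, used for the same purpose in \cite{abreu}. We also point out that \cite{ramos} classifies the \emph{local} maximizers of $\Phi_\Omega$, a question that we do not address.
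\end{remark}

\section{Transferring the problem to the Fock space}\label{sec fock}
For entire functions $F,G$ and a measurable set $E\subset\bC$ we write
\[
u_F(z):=|F(z)|^2e^{-\pi|z|^2},\qquad
\langle F,G\rangle_E:=\int_E F(z)\overline{G(z)}e^{-\pi|z|^2}\,dz,
\]
where $dz$ is the Lebesgue measure, and we omit the subscript when $E=\bC$. The Fock space $\cF^2$ is the Hilbert space of entire functions with $\|F\|^2:=\langle F,F\rangle<\infty$. We take for granted only the following standard facts (see \cite[Section 3.4]{grochenig}).
\begin{itemize}
\item[(a)] Polynomials are dense in $\cF^2$, and $F(w)=\langle F,K_w\rangle$ for all $F\in\cF^2$ and $w\in\bC$, where $K_w(z):=e^{\pi z\overline w}$.
\item[(b)] The Bargmann transform $\cB:L^2(\bR)\to\cF^2$ is unitary, and
\[
|\cV f(x,\omega)|^2=u_{\cB f}(x-i\omega).
\]
It maps the function \eqref{optf} to a multiple of $K_w$, with $w=x_0-i\omega_0$.
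\end{itemize}
By (a), $\|K_w\|^2=e^{\pi|w|^2}$; in particular, the constant function $1=K_0$ has norm one. Moreover,
\begin{equation}\label{gauss}
u_F(z)=e^{-\pi|z-w|^2}\quad\text{if $F$ is a multiple of $K_w$ and $\|F\|=1$.}
\end{equation}
Another consequence of (a) is that $u_F\leq\|F\|^2$. Approximating by polynomials, we deduce that $u_F$ vanishes at infinity for every $F\in\cF^2$.

These facts also justify writing ``max'' in \eqref{defPhi}. Indeed, if $F_n\to F$ weakly in the unit ball of $\cF^2$, then $u_{F_n}\to u_F$ pointwise and boundedly. Hence, for $0<|\Omega|<\infty$, the integral $\int_\Omega u_F\,dz$ attains its maximum on that ball, necessarily at a unit vector.

Finally, we say that an entire function $F$ is of \emph{exponential type} if $|F(z)|\leq Ce^{C|z|}$ for some $C$. These functions lie in $\cF^2$, and their class is stable under multiplication by $z$ and, by Cauchy's estimates, under differentiation. If $F$ and $G$ are of exponential type, then
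\begin{equation}\label{adj}
\langle F',G\rangle=\pi\langle F,zG\rangle.
\end{equation}
In fact, with $\partial=\partial/\partial z$ the Wirtinger derivative, the difference of the two sides is the integral of $\partial\big(F\overline Ge^{-\pi|z|^2}\big)$, a derivative of a Schwartz function.

\section{Proof of the theorem in dimension $1$}\label{sec proof}
By Section \ref{sec fock}, Theorem \ref{thm main} reduces to the next statement, whose proof closes this section.

\begin{theorem}\label{thm fock}
Let $F\in\cF^2$ with $\|F\|=1$, let $\Omega\subset\bC$ be measurable with $0<|\Omega|<\infty$, and let $B$ be the open ball centered at $0$ with $|B|=|\Omega|$. Then
\begin{equation}\label{FKfock}
\int_\Omega u_F\,dz\leq\int_B e^{-\pi|z|^2}\,dz.
\end{equation}
Equality holds if and only if, for some $w\in\bC$, $F$ is a multiple of $K_w$ and $\Omega$ differs from $B+w$ by a null set.
\end{theorem}

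Note that the right-hand side of \eqref{FKfock} equals $1-e^{-|\Omega|}$.

We fix the height $t\in(0,1)$ for which $B=\{e^{-\pi|z|^2}>t\}$, and consider the functional
\[
J(F):=\int_\bC (u_F-t)_+\,dz,\qquad F\in\cF^2,
\]
where $s_+=\max\{s,0\}$. It is continuous, because
\[
|J(F)-J(G)|\leq\int_\bC|u_F-u_G|\,dz\leq\|F-G\|\,(\|F\|+\|G\|),
\]
and for every set $E$ of finite measure it satisfies
\begin{equation}\label{gap}
J(F)-\int_E(u_F-t)\,dz=\int_E(t-u_F)_+\,dz+\int_{\bC\setminus E}(u_F-t)_+\,dz\geq0.
\end{equation}

We first show that \eqref{adj} remains true on a super-level set of $u_F$. This takes the place of the Gauss--Green identity in \cite{ramos}.

\begin{lemma}\label{lemma parts}
If $F\in\cF^2$ and $A=\{u_F>t\}$, then for every entire function $G$
\[
\langle F',G\rangle_A=\pi\langle F,zG\rangle_A.
\]
\end{lemma}
\begin{proof}
The compact set $\{u_F\geq t\}$ is contained in the open set $\{F\neq0\}$, where $h:=\overline{G/F}$ is smooth and $\partial h=0$. Hence, for $\epsilon>0$, the function $(u_F-t)_+^{1+\epsilon}h$, extended by zero, is $C^1$ with compact support. Since $\partial u_F=(F'-\pi\overline zF)\overline Fe^{-\pi|z|^2}$, we get
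\[
0=\int_\bC\partial\big((u_F-t)_+^{1+\epsilon}h\big)\,dz
=(1+\epsilon)\int_A(u_F-t)^\epsilon\,(F'-\pi\overline zF)\,\overline G\,e^{-\pi|z|^2}\,dz.
\]
The claim follows by dominated convergence as $\epsilon\to0^+$.
\end{proof}

Let $\cP_N\subset\cF^2$ be the space of polynomials of degree at most $N$. The following proposition will give both the inequality and its extremals.

\begin{proposition}\label{prop ode}
Let $X$ be either $\cP_N$ or $\cF^2$. If $F$ maximizes $J$ on the unit sphere of $X$, then $F'=cF$ for some $c\in\bC$.
\end{proposition}
\begin{proof}
The set $A:=\{u_F>t\}$ is open and bounded, and it is not empty because $J(F)\geq J(1)>0$. Let $\lambda:=\int_Au_F\,dz>0$, and define on $X$ the Hermitian form
\[
Q(G,H):=\lambda\langle G,H\rangle-\langle G,H\rangle_A.
\]
Since $J(F)=\lambda-t|A|$, the maximality of $F$ and \eqref{gap} give, for every unit vector $H\in X$,
\begin{equation}\label{key}
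\begin{split}
Q(H,H)&=J(F)-\int_A(u_H-t)\,dz\\
&\geq J(H)-\int_A(u_H-t)\,dz\geq\int_A(t-u_H)_+\,dz.
\end{split}
\end{equation}
Thus $Q$ is positive semidefinite. As $Q(F,F)=0$, the Cauchy--Schwarz inequality for $Q$ yields
\begin{equation}\label{EL}
Q(F,G)=0\qquad\forall G\in X.
\end{equation}
Moreover, since $A$ is open and $u_H<t$ near any zero of $H$, we see from \eqref{key} and homogeneity that
\begin{equation}\label{nozero}
Q(H,H)>0\quad\text{whenever $H\in X\setminus\{0\}$ has a zero in $A$.}
\end{equation}

Next, $F$ is of exponential type, and both $F'$ and $zF'$ belong to $X$. This is clear if $X=\cP_N$. If $X=\cF^2$, then \eqref{EL} with $G=K_w$ reads
\begin{equation}\label{type}
\lambda F(w)=\int_AF(z)e^{\pi\overline zw}e^{-\pi|z|^2}\,dz\qquad\forall w\in\bC,
\end{equation}
and the claim follows because $A$ is bounded.

We can therefore apply \eqref{adj} and Lemma \ref{lemma parts} with $G=F'$, and then \eqref{EL} with $G=zF'$, to obtain
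\begin{equation}\label{main}
Q(F',F')=\pi\,Q(F,zF')=0.
\end{equation}
Now pick $z_0\in A$, so that $F(z_0)\neq0$, and set $c:=F'(z_0)/F(z_0)$. The function $H:=F'-cF\in X$ vanishes at $z_0$, and $Q(H,H)=0$ by \eqref{EL} and \eqref{main}. Hence $H=0$ by \eqref{nozero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fock}]
The unit sphere of $\cP_N$ is compact, so $J$ has a maximizer $P$ on it. By Proposition \ref{prop ode}, $P'=cP$; being a polynomial, $P$ is then a constant, of modulus one. Therefore $J\leq J(1)$ on all polynomials of norm one and, by density and continuity, on the whole unit sphere of $\cF^2$. Combining this with \eqref{gap} and recalling the choice of $t$, we find
\begin{equation}\label{chain}
\int_\Omega u_F\,dz\leq t|\Omega|+J(F)\leq t|B|+J(1)=\int_Be^{-\pi|z|^2}\,dz,
\end{equation}
which is \eqref{FKfock}.

Suppose that equality holds. Then $J(F)=J(1)$, so $F$ maximizes $J$ on the unit sphere of $\cF^2$, and $F'=cF$ by Proposition \ref{prop ode}. Thus $F$ is a multiple of $K_w$, with $w=\overline c/\pi$. By \eqref{gauss}, $u_F>t$ in $B+w$ and $u_F<t$ outside the closure of this ball. Equality in the first step of \eqref{chain} means that the two nonnegative integrals in \eqref{gap} vanish for $E=\Omega$, so $\Omega\setminus(B+w)$ and $(B+w)\setminus\Omega$ are null sets. Conversely, such $F$ and $\Omega$ give equality by \eqref{gauss}.
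\end{proof}

\section{The case of arbitrary dimension}\label{sec mult}
For $f\in L^2(\bR^d)$ the STFT is defined by the same formula, with $y\cdot\omega$ in place of $y\omega$ and with the normalized window $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$. The result is then the following \cite[Theorem 4.1]{NT}.

\begin{theorem}[Faber--Krahn inequality in dimension $d$]\label{thm mult}
Let $f\in L^2(\bR^d)$ with $\|f\|_{L^2}=1$, let $\Omega\subset\bR^{2d}$ be measurable with $0<|\Omega|<\infty$, and set $c_\Omega:=(d!\,|\Omega|)^{1/d}$. Then
\begin{equation}\label{FKd}
\int_\Omega|\cV f(x,\omega)|^2\,dxd\omega\leq\frac1{(d-1)!}\int_0^{c_\Omega}\tau^{d-1}e^{-\tau}\,d\tau.
\end{equation}
Equality holds if and only if, for some $(x_0,\omega_0)\in\bR^{2d}$, the set $\Omega$ differs by a null set from a ball centered at $(x_0,\omega_0)$ and $f(x)=c\,e^{2\pi i\omega_0\cdot x}\varphi(x-x_0)$ with $|c|=1$.
\end{theorem}
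\begin{proof}
Facts (a) and (b) are proved in \cite[Section 3.4]{grochenig} on $\bC^d$, with $K_w(z)=\exp(\pi\sum_jz_j\overline{w_j})$. A ball of radius $\rho$ in $\bC^d$ has measure $(\pi\rho^2)^d/d!$, so the substitution $\tau=\pi|z|^2$ shows that the right-hand sides of \eqref{FKfock} and \eqref{FKd} agree. It thus suffices to prove Theorem \ref{thm fock} on $\bC^d$.

Define $t$ and $J$ as before, and let $\cP_N$ consist of the polynomials of total degree at most $N$. Fix $j\in\{1,\dots,d\}$ and use $\partial_j=\partial/\partial z_j$ in place of $\partial$. Since $\partial_ju_F=(\partial_jF-\pi\overline{z_j}F)\overline Fe^{-\pi|z|^2}$, the proofs of \eqref{adj} and Lemma \ref{lemma parts} give, under the same respective assumptions,
\[
\langle\partial_jF,G\rangle=\pi\langle F,z_jG\rangle,\qquad
\langle\partial_jF,G\rangle_A=\pi\langle F,z_jG\rangle_A.
\]
Let $F$ maximize $J$ on the unit sphere of $X=\cP_N$ or $X=\cF^2$. Steps \eqref{key}--\eqref{type} do not involve the dimension, so $\partial_jF,\,z_j\partial_jF\in X$ and
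\[
Q(\partial_jF,\partial_jF)=\pi\,Q(F,z_j\partial_jF)=0.
\]
With $z_0\in A$ and $c_j:=\partial_jF(z_0)/F(z_0)$, we infer from \eqref{EL} and \eqref{nozero} that $\partial_jF=c_jF$. As this holds for every $j$, the function $F$ is a multiple of $K_w$ with $w_j=\overline{c_j}/\pi$; in particular, it is constant if it is a polynomial. This is all that the proof of Theorem \ref{thm fock} takes from Proposition \ref{prop ode}, and the rest of that proof is unchanged.
\end{proof}

\section{A consequence for $L^p$ norms}\label{sec cons}
The local form of Lieb's inequality \cite[Theorem 5.2]{NT} requires no separate variational argument, since it follows by standard majorization.

\begin{corollary}
Let $2<p<\infty$, and let $F$, $\Omega$, $B$ be as in Theorem \ref{thm fock}, in any dimension. Then
\[
\int_\Omega u_F^{p/2}\,dz\leq\int_Be^{-p\pi|z|^2/2}\,dz,
\]
with the same cases of equality. For $d=1$ the right-hand side is $\frac2p(1-e^{-p|\Omega|/2})$.
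\end{corollary}
\begin{proof}
For $s>0$ let $E=\Omega\cap\{u_F>s\}$, and let $E^*\subset B$ be the (possibly empty) open ball centered at $0$ with $|E^*|=|E|$. By \eqref{FKfock} applied to $E$,
\[
\int_\Omega(u_F-s)_+\,dz=\int_E(u_F-s)\,dz\leq\int_{E^*}(e^{-\pi|z|^2}-s)\,dz\leq\int_B(e^{-\pi|z|^2}-s)_+\,dz.
\]
The inequality follows on integrating in $s$, since $v^q=q(q-1)\int_0^\infty(v-s)_+s^{q-2}\,ds$ for $v\geq0$ and $q=p/2$. If equality holds, the first and last terms above agree for a.e.\ $s>0$, and letting $s\to0^+$ gives equality in \eqref{FKfock}. The converse follows from \eqref{gauss}.
\end{proof}

The further generalization \cite[Theorem 5.3]{NT}, in which $\cV f$ is normalized in $L^p$ with $p\neq2$, is not treated here: our proof of Proposition \ref{prop ode} uses the Hilbert space structure.

\end{document}
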